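\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bD}{\mathsf{D}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\vac}{|0\rangle}
\newcommand{\lan}{\left\langle}
\newcommand{\ran}{\right\rangle}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
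\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title{Exts and One-Point Modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlsson and Okounkov showed that the Chern classes of the virtual Ext
bundles on products of Hilbert schemes of a surface assemble into a vertex
operator. We deduce their formula, in its full generality, from two
commutation relations in which only one point is added. Both relations come
from the projective bundle formula.
\end{abstract}

\section{Introduction}

\subsection{}

Fix a nonsingular quasi-projective complex surface $S$ and write $\Hilb_n$
for its Hilbert scheme of $n$ points. The $\Ext$-groups between pairs of
ideal sheaves define an operator $\bW$ on the sum of the cohomology groups
of all $\Hilb_n$. Carlsson and Okounkov \cite{CO} proved that $\bW$ is a
vertex operator for the Heisenberg algebra of Nakajima \cite{Nak} and
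Grojnowski \cite{Groj}, and asked for a geometric explanation.

In this paper we give a short proof of their theorem, working directly on
$S$. We compare the two orders in which $\bW$ can be composed with the
addition of a single point. This produces two commutation relations, and
these are enough to determine $\bW$.

\subsection{}

Let a torus $T$, possibly trivial, act on $S$ with proper fixed locus.
All sheaves and characteristic classes below are $T$-equivariant. We write
$H(X)$ for $H_T^*(X,\Q)$ tensored with the fraction field of
$H_T^*(\mathrm{pt},\Q)$. When $X$ is nonsingular and $X^T$ is proper, the
localization formula defines an integral on $H(X)$. It is compatible with
products and proper push-forwards, and the pairing
$(\eta,\xi)=\int_X\eta\,\xi$ is nondegenerate. This applies to each summand of
$$
\cF=\bigoplus_{n\ge 0}\cF_n\,,\qquad \cF_n=H(\Hilb_n)\,.
$$

Points of $\Hilb_n$ are viewed as ideals $I\subset\cO_S$, and $Z_I$ is the
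subscheme cut out by $I$. The universal subscheme is
$\fZ\subset\Hilb_n\times S$. On $\Hilb_k\times\Hilb_l\times S$ there are two
of them, $\fZ_1$ and $\fZ_2$, with structure sheaves $\cZ_1$ and $\cZ_2$.
Given a line bundle $\cL$ on $S$, set
\begin{equation}\label{defE}
\bE=p_{12*}\big((\cZ_1^\vee+\cZ_2-\cZ_1^\vee\cZ_2)\,\cL\big)
\in K_T(\Hilb_k\times\Hilb_l)\,.
\end{equation}
Duals and products are taken in $K$-theory with supports in
$\fZ_1\cup\fZ_2$, which is finite over $\Hilb_k\times\Hilb_l$. The class
$\bE$ has rank $k+l$. For projective $S$, its fiber at $(I,J)$ is
$\chi(\cL)-\sum(-1)^i\Ext^i(I,J\otimes\cL)$.

\subsection{}

For a $K$-theory class $V$, consider the Laurent series in $u^{-1}$
$$
e_u(V)=\sum_{i\ge0}c_i(V)\,u^{\rk V-i}\,.
$$
It takes sums to products, and $e_u(V\otimes M)=e_{u+c_1(M)}(V)$ for a line
bundle $M$. With $m$ a formal variable, the Ext operator is given by
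\begin{equation}\label{defW}
(\bW\eta,\xi)=z^{l-k}\int_{\Hilb_k\times\Hilb_l}\eta\,\xi\;e_m(\bE)\,,
\qquad \eta\in\cF_k\,,\ \xi\in\cF_l\,.
\end{equation}
Here and below, evident pull-backs are omitted. The operator $\bW(\cL)$ of
\cite{CO}, whose kernel is $c_{k+l}(\bE)$, is the coefficient of $m^0$
in $\bW$.

\subsection{}\label{s_Nak}

For $k<l$, let
$$
\fA_{k,l}\subset\Hilb_k\times S\times\Hilb_l
$$
be the locus of triples $(I,x,J)$ with $I\supset J$ and $\supp I/J=\{x\}$.
By Brian\c{c}on's theorem it has dimension $k+l+1$, and at a general point
of a component of this dimension $x\notin Z_I$ and $Z_J$ is curvilinear
at $x$, see Section 1.2 in \cite{L}. We denote by $[\fA_{k,l}]$ its reduced
top-dimensional cycle. For $\gamma\in H(S)$ and $n>0$, the creation operator
$\alpha_{-n}(\gamma)$ acts on $\eta\in\cF_k$ by
$$
\alpha_{-n}(\gamma)\,\eta=p_{3*}\big(\gamma\,\eta\cap[\fA_{k,k+n}]\big)\,,
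$$
and $\alpha_n(\gamma)$ is its adjoint. Adjoints and brackets are understood
in the $\mathbb{Z}/2$-graded sense. The theorem of Nakajima and Grojnowski
states that
\begin{equation}\label{Heis}
[\alpha_i(\gamma),\alpha_j(\gamma')]=(-1)^{i-1}\,i\,\delta_{i,-j}\,(\gamma,\gamma')
\end{equation}
and that the creation operators generate $\cF$ from the vacuum
$\vac=1\in\cF_0$.\footnote{The equivariant form of this theorem is standard.
The relations \eqref{Heis} come from identities between $T$-invariant
cycles. For projective $S$, generation follows from the case $T=1$ by
equivariant formality and the graded Nakayama lemma. A general $S$ is an
invariant open subset of a nonsingular projective $T$-surface $\bar S$. Then
$(\Hilb_nS)^T$ is open and closed in $(\Hilb_n\bar S)^T$, so the restriction
$\cF(\bar S)\to\cF(S)$ is onto, and it intertwines the creation operators.}

Let $\cK$ be the canonical bundle of $S$ and put
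$$
\lambda=c_1(\cL)+m\,,\qquad \kappa=c_1(\cK)\,.
$$

\begin{Theorem}[Carlsson--Okounkov]\label{t_main}
\begin{equation}\label{main}
\bW=\exp\left(\sum_{n>0}\frac{(-1)^{n-1}z^n}{n}\,\alpha_{-n}(\lambda)\right)
\exp\left(-\sum_{n>0}\frac{z^{-n}}{n}\,\alpha_n(\kappa-\lambda)\right).
\end{equation}
\end{Theorem}

The matrix elements of the right-hand side are polynomials in $m$, so the
coefficient of $m^0$ in \eqref{main} is exactly Theorem 1 of \cite{CO}.

\subsection{}\label{s_plan}

The variable $z$ only records the grading, and we now set $z=1$. Let $\bN$
act on $\cF_n$ as multiplication by $n$. Let $\bD:\cF_n\to\cF_{n+1}$ be the
operator that adds one point \emph{at a point already in the support}, see
Section \ref{s_nested}. We will show that $\bR=\bN+\bD$ and $\bW$ satisfy
\begin{align}
\bW\,\alpha_{-1}(\gamma)&=\big(\alpha_{-1}(\gamma)+(\lambda-\kappa,\gamma)\big)\,\bW\,,
\label{rel1}\\
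\bW\,\bR&=\big(\bR-\alpha_{-1}(\lambda)\big)\,\bW\,,\label{rel2}\\
[\bR,\alpha_{-n}(\gamma)]&=n\,\big(\alpha_{-n}(\gamma)+\alpha_{-n-1}(\gamma)\big)\,,
\qquad n>0\,.\label{rel3}
\end{align}
Thus, in moving past $\bW$, the operator $\alpha_{-1}(\gamma)$ changes by a
scalar and $\bR$ changes by a creation operator. Neither change affects their
commutator. By \eqref{rel3} and induction, every $\alpha_{-n}(\gamma)$
changes by a scalar, which is why $\bW$ is a vertex operator.

Besides general intersection theory and the facts in Section \ref{s_Nak},
the only result we quote is the description of the one-step nested Hilbert
scheme as a projectivization, recalled in Section \ref{s_nested}.

\subsection{}

The proof in \cite{CO} reduces the theorem to toric surfaces by means of the
universality results of \cite{EGL} and the description of cup products in
\cite{L,LQW}. It then localizes to $\C^2$, runs an induction on
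$\bP^1\times\bP^1$, and ends with a computation with Jack polynomials. None
of these steps is needed here. For a $K$-theoretic version on $\C^2$, see
\cite{CNO}.

The work closest to ours is that of Negu\c{t}, to whom we owe the idea of
computing commutators with the Ext operator by intersection theory. In
\cite{N1} he finds its commutators with all Heisenberg and Virasoro
generators for framed sheaves of any rank on the plane, using the shuffle
algebra and multiple contour integrals. In \cite{N2} he treats the $K$-theory
of stable sheaves on projective surfaces whose canonical bundle is trivial or
of negative degree, using derived spaces of flags. For $S=\C^2$, the relations
\eqref{rel1} and \eqref{rel2} correspond to the lowest cases of those in
\cite{N1}, and the cancellation in Section \ref{s_key} is a one-variable form
of his residue argument. Relations of this kind on $\C^2$ were found earlier,
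in the fixed point basis, by Kanno, Matsuo, and Zhang \cite{KMZ}.

Relation \eqref{rel3} is due to Lehn \cite{L}, as is its use to obtain all
creation operators from the first one. It is an elementary special case of
his results, and we include a proof because we need it equivariantly and for
open surfaces.

What we add is the observation that \eqref{rel1} and \eqref{rel2} hold on
every surface, by a single short computation, and already imply the theorem.
The class $\bE$ never has to be studied on a correspondence that adds more
than one point.

\section{Applications}

\subsection{Higher Chern classes}

No negative powers of $m$ occur on the right of \eqref{main}. Since the
pairing is nondegenerate, we recover the following vanishing from \cite{CO}.
See \cite{GT} for a different proof and a generalization.

\begin{Corollary}
For $i>k+l$ we have $c_i(\bE)=0$ in $H(\Hilb_k\times\Hilb_l)$.
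\end{Corollary}

\subsection{Tautological bundles}

For $k=0$, the class $\bE$ is the tautological bundle $\cL^{[l]}$, with fiber
$H^0(Z_J,\cL)$. Applying \eqref{main} to $\vac$ and setting $m=1$ gives
Lehn's formula \cite{L}.

\begin{Corollary}
$$
\sum_{l\ge0}c\big(\cL^{[l]}\big)=
\exp\left(\sum_{n>0}\frac{(-1)^{n-1}}{n}\,\alpha_{-n}\big(1+c_1(\cL)\big)\right)\vac\,.
$$
\end{Corollary}

This formula is one of the inputs of the proof in \cite{CO}. Neither
corollary is used below.

\section{Proof of Theorem \ref{t_main}}

\subsection{}\label{s_nested}

Let $P_n=\fA_{n,n+1}$ be the variety of pairs $I\supset I'$ of colengths $n$
and $n+1$, and let $P_{-1}=\emptyset$. It carries the line bundle $I/I'$, with
first Chern class $t$. Writing $x=\supp I/I'$, we have two proper maps
$$
\phi=(I,x):P_n\to\Hilb_n\times S\,,\qquad
\psi=(I',x):P_{n-1}\to\Hilb_n\times S\,.
$$
Let $\cI$ be the ideal of $\fZ\subset\Hilb_n\times S$, let
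$\omega=\mathcal{E}xt^1(\cI,\cK)$, and let $\bP(\,\cdot\,)$ denote the space
of one-dimensional quotients. We use the following facts from Sections 2
and 3 of \cite{ES}. They are stated there for projective surfaces and pass
to open subsets by restriction.
\begin{itemize}
\item $P_n$ is nonsingular of dimension $2n+2$.
\item $\phi$ identifies $P_n$ with $\bP(\cI)$, with $\cO(1)=I/I'$, and this
is the blow-up of $\fZ$.
\item $\psi$ identifies $P_{n-1}$ with $\bP(\omega)$, with $\cO(1)=(I/I')^{-1}$.
\end{itemize}
The two tautological quotients are $I\to I/I'$ and the dual of the inclusion
$I/I'\subset\cO/I'$, so these identifications are equivariant.

The exceptional divisor $\fD=\phi^{-1}(\fZ)$ is the locus where $x\in Z_I$,
and $[\fD]=-t$. We define $\bD$ as the operator given by the correspondence
$\fD\subset\Hilb_n\times\Hilb_{n+1}$. In other words, $\bD$ is defined like
$\alpha_{-1}(\gamma)$, with $-t$ in place of $\gamma$.

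\begin{Lemma}\label{l_push}
On $\Hilb_n\times S$, we have the identities of series in $u^{-1}$
$$
\frac1{e_u(\cI^\vee)}=\phi_*\,\frac1{u-t}\,,\qquad
e_u(\cI\otimes\cK^{-1})=u-\kappa+\psi_*\,\frac1{u+t}\,.
$$
In particular,
\begin{equation}\label{low}
\phi_*1=1\,,\qquad\phi_*t=0\,,\qquad-\phi_*t^2=\psi_*1=[\fZ]\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $G$ be the cokernel of a map of vector bundles $V_1\to V_0$ on a
nonsingular variety, and let $h=c_1(\cO(1))$. The subscheme
$\bP(G)\subset\bP(V_0)$ is the zero locus of a section of $V_1^\vee(1)$. If
it has the expected dimension, its class is $e_h(V_1^\vee)$. By the projective
bundle formula, a polynomial $g(h)$ on $\bP(V_0)$ pushes forward to the
coefficient of $u^{-1}$ in $g(u)/e_u(V_0^\vee)$. Hence the push-forward of
$1/(u-h)$ from $\bP(G)$ is $e_u(V_1^\vee-V_0^\vee)$ with its polynomial part
removed.

Since $\fZ$ is Cohen--Macaulay of codimension $2$, there is a locally free
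resolution $0\to F_1\to F_0\to\cI\to0$, and
$$
\rk\cI=1\,,\qquad c_1(\cI)=0\,,\qquad c_2(\cI)=[\fZ]\,.
$$
Apply the above to $\cI$ and to
$\omega=\coker(F_0^\vee\otimes\cK\to F_1^\vee\otimes\cK)$. The dimensions
$2n+2$ and $2n$ of their projectivizations are the expected ones. The class
$V_1^\vee-V_0^\vee$ is $-\cI^\vee$ in the first case and $\cI\otimes\cK^{-1}$
in the second, and the polynomial parts are $0$ and $u-\kappa$. This proves
both identities. Their leading coefficients give \eqref{low}.
\end{proof}

\subsection{}\label{s_key}

We now prove \eqref{rel1} and \eqref{rel2}. Let
$B=\Hilb_k\times\Hilb_l\times S$, with points $(I,J,x)$, and let
$\cI=1-\cZ_1$ and $\cJ=1-\cZ_2$ be the classes of the two universal ideals
on $B$. We may either add the point $x$ to $Z_I$ or remove it from $Z_J$.
This gives two varieties over $B$,
\begin{align*}
\phi&:X=P_k\times\Hilb_l=\{(I\supset I',\,J)\}\to B\,,& a&=c_1(I/I')\,,\\
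\psi&:Y=\Hilb_k\times P_{l-1}=\{(I,\,J'\supset J)\}\to B\,,& b&=c_1(J'/J)\,.
\end{align*}
Let $\bE_X$ and $\bE_Y$ be the pull-backs of the class \eqref{defE} by
$(I',J)$ and by $(I,J')$. Its pull-back by $(I,J)$ is still denoted by $\bE$.

Let $\Delta$ be the graph of $x$, in $X\times S$ or in $Y\times S$. Replacing
$I$ by $I'$ adds $(I/I')\otimes\cO_\Delta$ to $\cZ_1$ in \eqref{defE}, and
replacing $J$ by $J'$ subtracts $(J'/J)\otimes\cO_\Delta$ from $\cZ_2$. Since
$\cO_\Delta^\vee=\cK^{-1}\otimes\cO_\Delta$, we get
$$
\bE_X=\bE+(I/I')^{-1}\otimes\cL\otimes\cJ\otimes\cK^{-1}\,,\qquad
\bE_Y=\bE-(J'/J)\otimes\cL\otimes\cI^\vee\,,
$$
and therefore
\begin{equation}\label{ratio}
e_m(\bE_X)=e_m(\bE)\;e_{\lambda-a}(\cJ\otimes\cK^{-1})\,,\qquad
e_m(\bE_Y)=\frac{e_m(\bE)}{e_{\lambda+b}(\cI^\vee)}\,.
\end{equation}
All series in this section are expanded in $m^{-1}$.

Put $\lan a^ib^j\ran=\phi_*(a^i)\,\psi_*(b^j)$. Extend this bracket
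$H(B)$-linearly to polynomials in $a$ and $b$, and termwise to series in
$m^{-1}$. Substitute Lemma \ref{l_push} into \eqref{ratio}, with
$u=\lambda-a$ in the first formula and $u=\lambda+b$ in the second. For any
polynomial $f$, we obtain
\begin{align*}
\phi_*\big(f(a)\,e_m(\bE_X)\big)&=e_m(\bE)
\left(\phi_*\big(f(a)(\lambda-\kappa-a)\big)
+\lan\frac{f(a)}{\lambda+b-a}\ran\right),\\
\psi_*\big(f(\lambda+b)\,e_m(\bE_Y)\big)&=e_m(\bE)
\lan\frac{f(\lambda+b)}{\lambda+b-a}\ran.
\end{align*}
The two brackets have the same denominator. For $f=1$ they are equal. For
$f(u)=u$ the second exceeds the first by $\lan1\ran=[\fZ_2]$. Subtracting and
using \eqref{low}, we find
\begin{align}
\phi_*\,e_m(\bE_X)-\psi_*\,e_m(\bE_Y)&=(\lambda-\kappa)\,e_m(\bE)\,,
\label{ker1}\\
\phi_*\big(a\,e_m(\bE_X)\big)-\psi_*\big((\lambda+b)\,e_m(\bE_Y)\big)
&=\big([\fZ_1]-[\fZ_2]\big)\,e_m(\bE)\,.\label{ker2}
\end{align}

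Take $\eta\in\cF_k$ and $\xi\in\cF_l$, multiply \eqref{ker1} by
$\gamma\,\eta\,\xi$, and integrate over $B$. By the projection formula, the
two terms on the left become $(\bW\alpha_{-1}(\gamma)\eta,\xi)$ and
$(\alpha_{-1}(\gamma)\bW\eta,\xi)$. This is \eqref{rel1}. Likewise, integrate
\eqref{ker2} against $\eta\,\xi$. The classes $-a$ and $-b$ give the operator
$\bD$, while $\fZ_1$ and $\fZ_2$ have degrees $k$ and $l$ over
$\Hilb_k\times\Hilb_l$. Hence
$$
-\bW\,\bD-\big(\alpha_{-1}(\lambda)-\bD\big)\,\bW=\bW\,\bN-\bN\,\bW\,,
$$
which is \eqref{rel2}.

\subsection{}

Since $[\bN,\alpha_{-n}(\gamma)]=n\,\alpha_{-n}(\gamma)$, relation
\eqref{rel3} amounts to the next lemma, which does not involve $\bE$. The
proof follows the method of \cite{L}, and the multiplicity at its end was
computed in \cite{ES}.

\begin{Lemma}[Lehn]
For $n>0$, we have $[\bD,\alpha_{-n}(\gamma)]=n\,\alpha_{-n-1}(\gamma)$.
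\end{Lemma}

\begin{proof}
Both products come from chains $I\supset I'\supset J$ in which one step has
length $n$ and is supported at a point $x$, and the other lies in $\fD$ and is
supported at a point $y$. Compose the correspondences by refined intersection
and forget $I'$. Each product, acting on $\cF_k$, is then given by a class of
dimension $d=2k+n+2$ on
$$
C=\big\{(I,x,y,J)\ \big|\ I\supset J,\ \
I/J\text{ has cycle }nx+y,\ \ y\in Z_I\cup\{x\}\big\}\,,
$$
with $\gamma$ inserted at $x$.

Near a point of $C$ with $x\ne y$, cover $Z_J$ by two disjoint analytic open
sets separating $x$ from $y$. The Hilbert schemes split locally into products,
and the two correspondences act on different factors. So $C$ is locally
$\fA\times\fD$, of dimension at most $d$, and the composition in either order
is $[\fA]\times[\fD]$. The locus $x=y$ in $C$ is $\fA_{k,k+n+1}$, of
dimension $d$. Thus $\dim C=d$, both classes are combinations of
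$d$-dimensional components of $C$, and it remains to compare their
multiplicities at a general point of $[\fA_{k,k+n+1}]$.

At such a point $y\notin Z_I$, so $\alpha_{-n}(\gamma)\,\bD$ contributes
nothing. For $\bD\,\alpha_{-n}(\gamma)$, we may split off $Z_I$ and assume
$k=0$. Choose local coordinates $v,w$ in which $J=(v^{n+1},w)$. This forces
$I'=(v^n,w)$. The nearby points of $P_n$ are
$$
I'=\big(g(v),\,w-h(v)\big)\ \supset\ J=\big((v-s)\,g(v),\,w-h(v)\big)\,,
$$
where $g$ is monic of degree $n$ and $\deg h\le n$. The number $s$ and the
coefficients of $g$ and $h$ are local coordinates on $P_n$. In these
coordinates, $\fD$ has the equation $g(s)=0$, and the projection to $\Hilb_n$
is the submersion $(s,g,h)\mapsto(g,\,h\bmod g)$. The preimage of $\fA_{0,n}$
is the nonsingular locus where $g=(v-r)^n$ for some $r$. On it, the equation
of $\fD$ becomes
$$
(s-r)^n=0\,.
$$
The locus $s=r$ maps isomorphically onto a neighborhood of our point in
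$\fA_{0,n+1}$, so the multiplicity is $n$.
\end{proof}

\subsection{}

It remains to deduce the theorem from \eqref{rel1}--\eqref{rel3}. Write
$\Gamma$ for the product of exponentials in \eqref{main}. Both $\bW$ and
$\Gamma$ are maps from $\cF$ to $\prod_l\cF_l((m^{-1}))$. We claim that
\begin{equation}\label{all}
\bW\,\alpha_{-n}(\gamma)=
\big(\alpha_{-n}(\gamma)+(-1)^{n-1}(\lambda-\kappa,\gamma)\big)\,\bW\,,
\qquad n>0\,.
\end{equation}
The case $n=1$ is \eqref{rel1}. Suppose
$\bW\alpha_{-n}(\gamma)=(\alpha_{-n}(\gamma)+c)\,\bW$ for a scalar $c$. Since
$\alpha_{-1}(\lambda)$ commutes with $\alpha_{-n}(\gamma)$, relation
\eqref{rel2} gives
$$
\bW\,[\bR,\alpha_{-n}(\gamma)]
=[\bR-\alpha_{-1}(\lambda),\,\alpha_{-n}(\gamma)+c]\,\bW
=[\bR,\alpha_{-n}(\gamma)]\,\bW\,.
$$
By \eqref{rel3}, $\bW$ commutes with
$\alpha_{-n}(\gamma)+\alpha_{-n-1}(\gamma)$. Hence
$\bW\alpha_{-n-1}(\gamma)=(\alpha_{-n-1}(\gamma)-c)\,\bW$, and \eqref{all}
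follows by induction.

By \eqref{Heis}, the operator $\Gamma$ also satisfies \eqref{all}. As the
creation operators generate $\cF$, we only have to check that
$\bW\vac=\Gamma\vac$. The divisor $\fD\subset P_0$ is empty, so $\bR\vac=0$.
By \eqref{rel2}, the vector $w=\bW\vac$ then solves
\begin{equation}\label{vacuum}
\bR\,w=\alpha_{-1}(\lambda)\,w\,,\qquad w_0=\vac\,,
\end{equation}
where $w_l$ is the component with $l$ points. The solution is unique, because
\eqref{vacuum} is the recursion $l\,w_l=(\alpha_{-1}(\lambda)-\bD)\,w_{l-1}$.
On the other hand, $\Gamma\vac=\exp(A)\vac$ with
$A=\sum_{n>0}\frac{(-1)^{n-1}}{n}\,\alpha_{-n}(\lambda)$, and by \eqref{rel3}
$$
[\bR,A]=\sum_{n>0}(-1)^{n-1}\big(\alpha_{-n}(\lambda)+\alpha_{-n-1}(\lambda)\big)
=\alpha_{-1}(\lambda)\,.
$$
This operator commutes with $A$, so $\exp(A)\vac$ solves \eqref{vacuum} too.
Therefore $\bW=\Gamma$. \qed

\end{document}
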